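# CRITICAL THRESHOLDS IN RESTRICTED EULER–POISSON EQUATIONS OF ARBITRARY DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for global regularity in the repulsive restricted Euler–Poisson equations in every dimension $n\ge3$, with or without background, for an arbitrary initial velocity gradient. Such conditions were previously known in two dimensions. With zero background, the 3D threshold is an explicit surface involving the logarithmic mean of the two spectral gaps, and the 4D threshold is given by a variational formula. For $n\ge5$, breakdown is confined to finitely many bounded windows of the initial divergence, and for $n\ge7$ their number can be arbitrarily large. With non-zero background, the multiplicity of the smallest real eigenvalue alone decides regularity, except in one four-dimensional case.

## 1. Introduction and statement of main results

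We study the critical threshold phenomenon for a localized model of the pressureless Euler–Poisson equations

$$\partial_t\rho+\nabla\cdot(\rho U)=0,\qquad \partial_tU+U\cdot\nabla U=k\nabla\Delta^{-1}(\rho-c),\qquad x\in\mathbb R^n .$$

The force is repulsive, $k>0$, and $c\ge0$ is a constant background. Along particle paths, the gradient $M=\nabla U$ obeys a Riccati equation with the nonlocal forcing $k\nabla\otimes\nabla\Delta^{-1}(\rho-c)$. Keeping only the isotropic part of this matrix gives the restricted Euler–Poisson (REP) system of Liu and Tadmor [8],

$$\frac{d}{dt}M+M^2=\frac kn(\rho-c)I,\qquad \frac d{dt}\rho+\rho\operatorname{tr}M=0. \tag{1.1}$$

Throughout, the initial density $\rho_0$ is positive and $M_0$ is an arbitrary real $n\times n$ matrix. A solution is *global* if it exists for all $t\ge0$. Otherwise it *breaks down*.

Sharp thresholds for the Euler–Poisson equations are known in one dimension [2] and under radial symmetry [12, 1]. For (1.1) with $n=2$, Liu and Tadmor [9] described the global solutions in terms of the initial density, divergence and spectral gap. Their proof reduces (1.1) to an integrable planar system.

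For $n\ge3$ the known results are one-sided. Lee and Liu [6] gave sufficient conditions for regularity and sufficient conditions for breakdown in three dimensions. Liu and Shin [7] treated all $n$, for real eigenvalues and $c>0$. They proved that breakdown is possible only if the multiplicity $J$ of the smallest eigenvalue is at most $n/2$. They excluded the case $J=n/2\ge3$, found a further necessary condition when $n=4$ and $J=2$, and described the blow-up rates. To our knowledge, no necessary and sufficient condition has been obtained for repulsive forcing in any dimension $n\ge3$. This paper provides one in all these dimensions.

The results are stated in terms of the following spectral quantities. If $M_0$ has no real eigenvalue, set $J=0$. Otherwise, let $\lambda$ be its **smallest real eigenvalue** and $J$ the algebraic multiplicity of $\lambda$. Put $m=n-J$, and write the remaining eigenvalues as $\lambda+\gamma_1,\dots,\lambda+\gamma_m$. Each *spectral gap* $\gamma_j$ is positive or belongs to a non-real conjugate pair. Hence

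$$q(s):=\prod_{j=1}^m(1+\gamma_js)>0\qquad\text{for } s\ge0 .$$

The initial divergence is $d_0=\operatorname{tr}M_0=n\lambda+\sum_j\gamma_j$. For fixed gaps, a threshold in $\lambda$ is therefore a threshold in $d_0$.

**Theorem 1.1** *[Zero background]. Let $n\ge3$ and $c=0$.*

*(i) If $J=0$, or $J>n/2$, or $J=n/2\ge3$, the solution of (1.1) is global.*

*(ii) If $n=3$ and $J=1$, the solution is global if and only if*

$$\lambda\ \ge\ -\frac{k\rho_0}{3}\,\frac{\log\gamma_2-\log\gamma_1}{\gamma_2-\gamma_1}.$$

*Here $\log$ is the principal branch, and the last quotient means $1/\gamma_1$ when $\gamma_1=\gamma_2$.*

*(iii) If $n=4$ and $J\in\{1,2\}$, the solution is global if and only if*

$$\lambda\ \ge\ \lambda_*:=\inf_f\int_0^\infty\Big(f'^2-\frac{k\rho_0}{4q}f^2\Big)ds .$$

*The infimum, possibly $-\infty$, is over compactly supported Lipschitz functions on $[0,\infty)$ with $f(0)=1$. If $\lambda<\lambda_*$, breakdown occurs at time $1/(\lambda_*-\lambda)$.*

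*(iv) Let $n\ge5$ and $1\le J<n/2$. For $L>0$, let $\varphi_L$ be the unique solution of*

$$\varphi''+\frac{\varphi^{n-3}}{q(s)}=0,\qquad \varphi(\infty)=L,$$

*and let $\mathcal L$ be the set of $L$ for which $\varphi_L$ is defined and positive on $[0,\infty)$. Counted with multiplicity, the equation*

$$\varphi_L(0)=(k\rho_0/n)^{1/(n-4)},\qquad L\in\mathcal L,$$

*has a finite, even number $2N$ of roots. List the corresponding values of $-\varphi_L'(0)/\varphi_L(0)$ as $\Lambda_1\le\dots\le\Lambda_{2N}<0$. Then the solution breaks down if and only if*

$$\lambda\in(\Lambda_1,\Lambda_2)\cup(\Lambda_3,\Lambda_4)\cup\dots\cup(\Lambda_{2N-1},\Lambda_{2N}).$$

*For fixed gaps, this set is non-empty when $\rho_0$ is small and empty when $\rho_0$ is large.*

**Theorem 1.2** *[Non-zero background]. Let $n\ge3$ and $c>0$. The solution of (1.1) breaks down if and only if*

*(i) either $1\le J<n/2$;*

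*(ii) or $n=4$, $J=2$ and $k\rho_0\le\gamma_1\gamma_2$.*

One might hope to replace the list of thresholds in Theorem 1.1(iv) by one or two surfaces. This is possible for a large class of spectra, but not in general.

**Theorem 1.3** *[Number of thresholds]. Consider the setting of Theorem 1.1(iv).*

*(i) If the eigenvalues of $M_0$ are real and $\operatorname{tr}\big[(M_0-\frac{d_0}nI)^3\big]\le0$, then $N\le1$.*

*(ii) Let $n\ge7$ and $k\rho_0=n(n-5)/(n-4)^2$. For every $N_0$ there is a non-empty open set of distinct positive gaps $(\gamma_1,\dots,\gamma_{n-1})$ for which the values of $\lambda$ leading to breakdown form at least $N_0$ separate intervals.*

We add some comments.

1. Theorem 1.2 shows that the necessary conditions of [7] are also sufficient, and it removes the restriction to real spectra. The sufficient conditions for regularity in Lemma 2.3 below are due to [7] when the spectrum is real and $c>0$.

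2. In three dimensions with $c>0$, the solution is global exactly when the smallest real eigenvalue is repeated. In every odd dimension $n\ge3$, an open dense set of data breaks down, including data arbitrarily close to the equilibrium $(\rho,M)=(c,0)$. Thus the open region of regular data found in [9] has no counterpart in these dimensions.

3. For $c=0$ and $n\ge5$, sufficiently strong compression gives global regularity, just as sufficiently strong expansion does. The description by a single lower threshold for $d_0$, valid for $n\le4$, fails in every higher dimension.

4. The thresholds in Theorem 1.1(iv) are determined by a scalar equation rather than by a closed formula. We do not determine the largest possible $N$ for $n=5,6$. All our results concern (1.1), not the nonlocal system.

The proofs rest on an exact reduction of (1.1) to one scalar equation. We begin, as in [7], by linearizing the Riccati equation. We then take the ratio of two solutions as the independent variable, which is the classical Kummer–Liouville substitution. The analysis of the reduced equation for $n\ge5$ borrows from the theory of radial Emden–Fowler equations: the division into crossing, slowly decaying and rapidly decaying solutions [13], Pohozaev-type functionals [5, 11], and the spiral of Joseph and Lundgren [4].

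Section 2 contains the reduction and the facts common to all $c\ge0$. Section 3 treats zero background and Section 4 non-zero background.

## 2. Spectral reduction of the REP system

Set

$$a=\frac{k\rho_0}n,\qquad b=\frac{kc}n,\qquad K=\frac kn(\rho-c).$$

Dots denote derivatives in $t$, and primes denote derivatives in the auxiliary variable $s$. The letters $C$ and $\delta$ denote positive constants.

### 2.1. The scalar equation

**Lemma 2.1.** *Let $J\ge1$, and let $[0,S)$ be the maximal interval on which the solution of*

$$w''+\frac{a\,w^{n-3}}{q(s)}=\frac b{w^3},\qquad w(0)=1,\quad w'(0)=-\lambda \tag{2.1}$$

*exists and is positive. The life span of the solution of (1.1) is*

$$T=\int_0^Sw^{-2}\,ds .$$

*If $S<\infty$, then $c=0$, $w(S)=0$ and $T=\infty$.*

*Proof.* The function

$$H=\frac12w'^2+\frac{aw^{n-2}}{(n-2)q}+\frac b{2w^2}$$

satisfies $|H'|\le|q'/q|\,H$. So $w$ and $w'$ are bounded on bounded intervals, and so is $1/w$ if $b>0$. Thus $S<\infty$ forces $b=0$ and $w(S)=0$. In that case $w\le C(S-s)$, and $T=\infty$.

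Put $G=M_0-\lambda I$ and $B=G(I+sG)^{-1}$. Then $\det(I+sG)=q$, $B'=-B^2$ and $\operatorname{tr}B=q'/q$. Define

$$t=\int_0^sw^{-2},\qquad M=-ww'I+w^2B,\qquad \rho=\frac{\rho_0w^n}{q}.$$

Since $d/dt=w^2\,d/ds$, direct differentiation gives

$$\dot M+M^2=-w^3w''I=\Big(\frac{aw^n}q-b\Big)I=KI,\qquad \frac{\dot\rho}\rho=nww'-w^2\frac{q'}q=-\operatorname{tr}M .$$

The initial values are $(\rho_0,M_0)$, so this is the solution of (1.1) on $[0,T)$.

For any smooth function $r(s)$, the quotient $h=r/w$ satisfies $\dot h=r'w-rw'$, and hence

$$\ddot h=Kh+r''w^3. \tag{2.2}$$

Suppose that $T<\infty$, so that $S=\infty$, and that the solution extends to $t=T$. By (2.2), $y=1/w$ and $v=s/w$ solve a linear equation with a bounded coefficient on $[0,T]$. Therefore $v$ is bounded, and $y=v/s\to0$ as $t\to T$. It follows that

$$\rho_0/\rho=qy^n\le C(y+v)^my^J\to0,$$

which is a contradiction. □

### 2.2. Spectra which exclude breakdown

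**Lemma 2.2.** *Let $T<\infty$, and let $h>0$ satisfy $\ddot h+\beta h\ge f\ge0$ on $[t_0,T)$, where $\beta\ge0$ is a constant. If $\inf h=0$, then $h\le C(T-t)$ and $\int^Tf\,dt<\infty$. In particular, if $f=\delta h^{-3}$, then $\inf h>0$.*

*Proof.* Increase $t_0$ so that $\chi=\cos(\sqrt\beta(t-t_0))\ge\frac12$ on $[t_0,T]$. The variable $\theta=\int_{t_0}^t\chi^{-2}$ ranges over a bounded interval $[0,\Theta)$. The function $z=h/\chi$ satisfies

$$z_{\theta\theta}=\chi^3(\ddot h+\beta h)\ge\chi^3f .$$

Being positive and convex with infimum zero, $z$ decreases to $0$ as $\theta\to\Theta$, and $z_\theta(0)\le z_\theta\le0$. This gives both $z\le C(\Theta-\theta)$ and the integrability of $f$. The two conclusions are incompatible when $f=\delta h^{-3}$. □

**Lemma 2.3.** *For any $c\ge0$, the solution is global in each of the following cases: $J=0$; $J>n/2$; $J=n/2\ge3$; and $n=4$, $J=2$, $k\rho_0>\gamma_1\gamma_2$.*

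*Proof.* Assume that the life span $T$ is finite.

**Case 1: $J=0$.** Let $\dot A=MA$ with $A(0)=I$. Then $\ddot A=KA$ and $\det A=\rho_0/\rho$. Hence $A=uI+vM_0$, where $u$ and $v$ solve $\ddot y=Ky$ with data $(1,0)$ and $(0,1)$.

Put $h=(u^2+v^2)^{1/2}$. Since $M_0$ has no real eigenvalue, $\det A\ge\delta h^n$. The identity $u\dot v-\dot uv=1$ gives

$$\ddot h=Kh+h^{-3}\ge h^{-3}-bh .$$

By Lemma 2.2, $h$ is bounded below. Then $\rho$ and $K$ are bounded, and so are $A$, $\dot A$ and $A^{-1}$. Thus $M=\dot AA^{-1}$ is bounded, contradicting $T<\infty$.

In the remaining cases $J\ge1$, and $S=\infty$ by Lemma 2.1.

**Case 2: $n=3$.** Here $m\le1$. By (2.2), $h=1/w$ satisfies $\ddot h+bh=f$ with $f=aw^2/q$. Since $\int_0^Th^{-2}dt=\int_0^\infty ds=\infty$, we have $\inf h=0$. But

$$\int_0^Tf\,dt=a\int_0^\infty\frac{ds}q=\infty,$$

contrary to Lemma 2.2.

**Case 3: $n\ge4$.** For $h=\sqrt{1+s}/w$, equation (2.2) reads

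$$\ddot h+bh=\omega(s)h^{1-n}-\tfrac14h^{-3},\qquad \omega(s)=\frac{a(1+s)^{n/2}}{q(s)} .$$

If $n=4$, the hypotheses say that $\lim_{s\to\infty}\omega>\frac14$. If $n\ge5$, then $\inf\omega>0$ because $m\le n/2$, so $\omega h^{-n}-\frac54h^{-4}$ is bounded below. In both cases $\ddot h+\beta h\ge\delta h^{-3}$ near $T$ for some $\beta$. Hence $\inf h>0$. This contradicts

$$\int_0^Th^{-2}dt=\int_0^\infty\frac{ds}{1+s}=\infty.\qquad\square$$

### 2.3. An energy criterion for breakdown

Suppose that $1\le J<n/2$, so that $\mu:=m/n\in(\frac12,1)$. Introduce

$$r=q^{1/n},\qquad \kappa=-r^3r'',\qquad W=\frac wr,\qquad D=r^2\frac d{ds}.$$

Then $DW=rw'-r'w$, and (2.1) becomes

$$D^2W-\kappa W+aW^{n-3}=bW^{-3}.$$

The associated energy and its derivative are

$$E=\frac12(DW)^2-\frac12\kappa W^2+\frac{aW^{n-2}}{n-2}+\frac b{2W^2},\qquad E'=-\frac12\kappa'W^2. \tag{2.3}$$

For large $s$, the function $r$ is $s^\mu$ times a convergent power series in $1/s$ with positive constant term. Differentiating termwise, we find $s_0\ge1$ such that

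$$r\asymp s^\mu,\qquad \kappa\asymp s^{4\mu-2},\qquad \kappa'\asymp s^{4\mu-3}\qquad\text{for } s\ge s_0. \tag{2.4}$$

Here $\asymp$ means that the ratio lies between two positive constants.

**Lemma 2.4.** *If $E(s_1)<0$ for some $s_1\in[s_0,S)$, the solution breaks down.*

*Proof.* We have $E+\frac12\kappa W^2\ge0$. Therefore, for $s\ge s_0$,

$$\Big(\frac E\kappa\Big)'=-\frac{\kappa'}{\kappa^2}\Big(E+\frac12\kappa W^2\Big)\le0 .$$

So $W^2\ge-2E/\kappa\ge\delta$ on $[s_1,S)$. Hence $S=\infty$, and $w^{-2}\le Cs^{-2\mu}$ is integrable at infinity. □

## 3. REP with zero background

In this section $b=0$, so $w$ is concave on $[0,S)$.

### 3.1. Three and four dimensions

In these dimensions (2.1) is linear.

**Lemma 3.1.** *If $n=3$ and $J=1$, the solution breaks down if and only if $\lambda<-a\int_0^\infty ds/q$.*

*Proof.* Equation (2.1) is $w''=-a/q$, so $w'$ decreases to $\sigma=-\lambda-a\int_0^\infty ds/q$.

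If $\sigma>0$, then $w\ge1+\sigma s$ and $T<\infty$. If $\sigma<0$, then $w$ has a zero and $T=\infty$. If $\sigma=0$, then $0<w'=a\int_s^\infty 1/q=O(1/s)$. In this case $w=O(\log s)$, and again $T=\infty$. □

**Lemma 3.2.** *Let $n=4$ and $J\ge1$. If $S<\infty$, then $\lambda_*\le\lambda$. If $S=\infty$, then $\lambda_*=\lambda+1/T$, where $1/\infty=0$.*

*Proof.* Now $w''+aw/q=0$. If $S<\infty$, take $f=w$ on $[0,S]$ and $f=0$ afterwards. Integration by parts gives $\int(f'^2-af^2/q)=\lambda$.

If $S=\infty$, write an admissible function as $f=wh$. Picone's identity, $f'^2-af^2/q=w^2h'^2+(ww'h^2)'$, yields

$$\int_0^\infty\Big(f'^2-\frac aqf^2\Big)ds=\lambda+\int_0^\infty w^2h'^2\,ds .$$

By the Cauchy–Schwarz inequality, the last integral is at least $1/T$. It equals $1/\int_0^Rw^{-2}$ when $h(s)=\int_s^Rw^{-2}\big/\int_0^Rw^{-2}$ on $[0,R]$ and $h=0$ afterwards. Let $R\to\infty$. □

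*Remark.* Let $J=2$, $\gamma_1=\gamma_2=\gamma$ and $k\rho_0\le\gamma^2$. Equation (2.1) has a solution of the form $(1+\gamma s)^\alpha$ with $\alpha\le\frac12$, for which $T=\infty$. Lemma 3.2 then gives $\lambda_*=-\frac12\big(\gamma-\sqrt{\gamma^2-k\rho_0}\big)$.

### 3.2. Five and more dimensions

Let $n\ge5$ and $1\le J<n/2$, so that $m\ge3$. Put $p=n-3\ge2$ and $X=a^{1/(n-4)}$. The function $\varphi=Xw$ solves

$$\varphi''+\frac{\varphi^p}q=0,\qquad \varphi(0)=X,\quad \varphi'(0)=Y:=-\lambda X. \tag{3.1}$$

For fixed gaps, the initial data are thus points $(X,Y)$ of the half-plane $X>0$. From now on in this section, $W$ and $E$ are formed from $\varphi$, with $a=1$. This multiplies $E$ by $X^2$ and does not affect Lemma 2.4.

We first construct $\varphi_L$. A solution tending to $L>0$ is eventually concave, so its derivative tends to zero. It therefore satisfies

$$\varphi(s)=L-\int_s^\infty(\sigma-s)\frac{\varphi(\sigma)^p}{q(\sigma)}\,d\sigma. \tag{3.2}$$

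Since $\int^\infty\sigma/q\,d\sigma<\infty$, the right side is a contraction on the ball $\sup_{s\ge s_1}|\varphi-L|\le1$ when $s_1$ is large. This holds uniformly for complex $L$ in a bounded set. Hence $\varphi_L$ exists, is unique, and is analytic in $L$. By (3.2) and the Cauchy estimates,

$$\partial_L^j(\varphi_L-L)=O(s^{2-m}),\qquad \partial_L^j\varphi_L'=O(s^{1-m}),\qquad j=0,1,2. \tag{3.3}$$

We continue $\varphi_L$ to smaller $s$ by the differential equation. The set $\mathcal L$ is open, and

$$\Phi(L):=\varphi_L(0),\qquad \Psi(L):=\varphi_L'(0)$$

are analytic on it. For small $L$, the contraction works on all of $[0,\infty)$, in the ball of radius $|L|/2$. So $\mathcal L$ contains all small $L>0$, and $\Phi(L)=L+O(L^p)$.

Consider three sets of initial data:

- $\mathcal Z$, where $\varphi$ has a zero;
- $\mathcal C=\{(\Phi(L),\Psi(L)):L\in\mathcal L\}$, where $\varphi$ is positive and bounded on $[0,\infty)$;
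- $\mathcal B$, where $E(s_1)<0$ for some $s_1\in[s_0,S)$.

The two descriptions of $\mathcal C$ agree because a positive, strictly concave function on $[0,\infty)$ is increasing.

**Lemma 3.3.** *These three sets partition the half-plane, and $\mathcal B$ is exactly the set of data which break down. The sets $\mathcal Z$ and $\mathcal B$ are open, while $\mathcal B\cup\mathcal C$ is bounded and lies in $Y>0$. For data outside $\mathcal B$,*

$$\varphi(s)\le C_0(1+s)^{1-\mu},\qquad 0\le s<S, \tag{3.4}$$

*with $C_0$ locally uniform in $(X,Y)$.*

*Proof.* Lemmas 2.1 and 2.4 show that $T=\infty$ on $\mathcal Z\cup\mathcal C$ and $T<\infty$ on $\mathcal B$. Openness follows from continuous dependence, since zeros of $\varphi$ are simple.

Take data outside $\mathcal B$, so that $E\ge0$ on $[s_0,S)$. For $2s_0\le s<S$, concavity gives $\varphi\ge\varphi(s)/2$ on $[s/2,s]$. By (2.3) and (2.4),

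$$E(s_0)\ge\frac12\int_{s/2}^s\frac{\kappa'\varphi^2}{r^2}\,d\sigma\ge\delta s^{2\mu-2}\varphi(s)^2 .$$

The quantity $E(s_0)$ is locally bounded in terms of the data, and $\varphi\le X+|Y|s$ for $s\le2s_0$. This proves (3.4).

Next, with $\varepsilon=(n-2)(2\mu-1)>0$, we have $(1-\mu)(p-1)-m=-2-\varepsilon$. Thus

$$V_0(s):=\frac{p\,C_0^{p-1}(1+s)^{(1-\mu)(p-1)}}{q(s)}=O(s^{-2-\varepsilon}). \tag{3.5}$$

If the data lie outside $\mathcal B\cup\mathcal Z$, then $S=\infty$, and $\varphi'\to0$ by concavity and (3.4). Concavity also gives $\varphi(\sigma)\le\sigma\varphi(s)/s$ for $\sigma\ge s$. Consequently

$$\varphi'(s)=\int_s^\infty\frac{\varphi^p}q\,d\sigma\le\frac{\varphi(s)}s\int_s^\infty\sigma V_0\,d\sigma\le Cs^{-1-\varepsilon}\varphi(s).$$

So $\varphi$ is bounded, and the data lie in $\mathcal C$.

Finally, on $\mathcal B\cup\mathcal C$ we have $\varphi'>0$ everywhere, and $\varphi'(1)\le\varphi(1)$ by concavity. Hence

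$$0<\varphi'(2)\le\varphi(1)-\varphi(1)^p\int_1^2\frac{ds}q .$$

This bounds $\varphi(1)$. It therefore bounds $X\le\varphi(1)$ and $Y=\varphi'(1)+\int_0^1\varphi^p/q$. □

**Lemma 3.4.** *Near each point $(\Phi(L_0),\Psi(L_0))$, the set $\mathcal C$ is a regular analytic arc, parametrized by $L$ near $L_0$. One side of this arc lies in $\mathcal B$ and the other in $\mathcal Z$.*

*Proof.* Fix a neighborhood $\mathcal U$ of the point such that (3.4) holds on $\mathcal U\setminus\mathcal B$ with a single constant $C_0$. By (3.3) and (3.5), we can choose $s_1$ so large that

$$\int_{s_1}^\infty sV_0\,ds\le\tfrac12,\qquad \partial_L\varphi_L(s_1)\big|_{L=L_0}>0 .$$

The map $(X,Y)\mapsto(\varphi(s_1),\varphi'(s_1))$ is a local analytic diffeomorphism. In these coordinates, the solutions $\varphi_L$ with $L$ near $L_0$ form a graph over the first coordinate.

For a solution $\varphi$ with nearby data, choose $L$ near $L_0$ so that $\varphi_L(s_1)=\varphi(s_1)$. Set $e=\varphi'(s_1)-\varphi_L'(s_1)$. The graph is $\{e=0\}$. It remains to show that $e>0$ gives data in $\mathcal B$ and that $e<0$ gives data in $\mathcal Z$.

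Let $e\ne0$ and $g=(\varphi-\varphi_L)/e$. The solution $\varphi_L$ obeys (3.4). As long as $\varphi$ is positive and also obeys (3.4), we have

$$g''+Vg=0,\qquad 0\le V\le V_0,\qquad g(s_1)=0,\quad g'(s_1)=1 .$$

While $g$ is positive it is concave, so $g\le s-s_1$ and $g'\ge1-\int_{s_1}^\infty sV_0\ge\frac12$. Thus $g$ stays positive, and

$$g\ge\tfrac12(s-s_1). \tag{3.6}$$

Suppose that $e>0$ and that the data are not in $\mathcal B$. Then (3.4) and (3.6) hold on $[s_1,S)$. By (3.6), $\varphi$ never vanishes and grows at least linearly. This contradicts (3.4).

Suppose that $e<0$. Then $\varphi<\varphi_L$ while $g>0$, so (3.4) holds automatically. Now (3.6) gives $\varphi\le L-\frac12|e|(s-s_1)$ on $[s_1,S)$, and $\varphi$ has a zero. □

**Proof of Theorem 1.1.** Part (i) is contained in Lemma 2.3. Part (ii) follows from Lemma 3.1, since partial fractions give

$$\int_0^\infty\frac{ds}{(1+\gamma_1s)(1+\gamma_2s)}=\frac{\log\gamma_2-\log\gamma_1}{\gamma_2-\gamma_1}.$$

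Part (iii) follows from Lemmas 2.1 and 3.2.

For (iv), fix $X$ and let $\ell$ be the corresponding vertical line. By Lemma 3.3, $\ell\cap\mathcal C$ is compact. By Lemma 3.4 and analyticity, each non-isolated point of $\ell\cap\mathcal C$ is interior to a segment of $\ell$ contained in $\mathcal C$. The non-isolated points therefore form an open, closed and bounded subset of $\ell$, which must be empty. So $\ell\cap\mathcal C$ is finite. Distinct values of $L$ give distinct points of $\mathcal C$. Hence $\Phi(L)=X$ has finitely many roots, each of finite multiplicity.

At a simple root, $\ell$ crosses $\mathcal C$ transversally. At a multiple root we have $\Psi'\ne0$, so the arc is locally a graph over the $Y$-axis. The line $\ell$ passes from one side of this graph to the other exactly when $\Phi-X$ changes sign. By Lemma 3.4, the line therefore switches between $\mathcal Z$ and $\mathcal B$ precisely at the roots of odd multiplicity.

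Both ends of $\ell$ lie in $\mathcal Z$, so the total multiplicity is even. A point of $\ell\setminus\mathcal C$ lies in $\mathcal B$ if and only if the roots below it have odd total multiplicity. Points of $\mathcal C$ give global solutions. Since $\lambda=-Y/X$, this is the stated criterion.

For small $X$ there is a simple root, because $\Phi(L)=L+O(L^p)$ is analytic at $0$. For large $X$ there is no root, because $\mathcal C$ is bounded. □

### 3.3. Counting the thresholds

**Lemma 3.5.** *Under the hypotheses of Theorem 1.3(i), the function $h=\partial_L\varphi_L/\varphi_L$ satisfies $h'>0$ on $[0,\infty)$ for every $L\in\mathcal L$.*

*Proof.* We first show that $\kappa'\ge0$. Set $\eta_j=\gamma_j/(1+\gamma_js)$ for $j\le m$, and $\eta_j=0$ for $m<j\le n$. Let $\langle\cdot\rangle$ denote the average over $1\le j\le n$. Then $r'/r=\langle\eta\rangle$ and $\eta_j'=-\eta_j^2$. The real quantities $\xi_j=r^2(\eta_j-\langle\eta\rangle)$ satisfy

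$$\langle\xi\rangle=0,\qquad \kappa=\langle\xi^2\rangle,\qquad D\xi_j=\kappa-\xi_j^2 .$$

(These are the restricted Euler spectral dynamics of [8].) It follows that

$$D\kappa=-2\langle\xi^3\rangle,\qquad D^2\kappa=6\big(\langle\xi^4\rangle-\langle\xi^2\rangle^2\big)\ge0 .$$

At $s=0$, the $\xi_j$ are the eigenvalues of $M_0-\frac{d_0}nI$. So $D\kappa(0)\ge0$, and $\kappa'\ge0$ everywhere.

Along $\varphi=\varphi_L$, (2.4) and (3.3) give $W=O(s^{-\mu})$, $DW=O(s^{\mu-1})$ and $E\to0$. Thus

$$E(s)=\frac12\int_s^\infty\kappa'W^2\,d\sigma>0 .$$

Differentiating the equation for $\varphi_L$ with respect to $L$, we obtain

$$(\varphi^2h')'=-(p-1)\frac{\varphi^{p+1}}q\,h. \tag{3.7}$$

By (3.3), $h\to1/L$ and $h'=O(s^{1-m})$. So (3.7) shows that $h'>0$ for large $s$. Now consider

$$P:=\partial_LE-2hE=W\,DW\,Dh+\frac{p-1}{p+1}\,hW^{p+1}.$$

Since $\partial_LE'=-\kappa'hW^2=2hE'$, we have $P'=-2h'E$. Also $P\to0$ at infinity, its first term being $O(s^{2\mu-m})$.

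Suppose that $h'$ has a last zero $s_2\ge0$. Then $P(s_2)=2\int_{s_2}^\infty h'E>0$, which forces $h(s_2)>0$. By (3.7), $h'$ is negative immediately after $s_2$. This is a contradiction. □

**Proof of Theorem 1.3.** (i) By Lemma 3.5, $\frac d{dL}(\Psi/\Phi)=h'(0)>0$ on $\mathcal L$.

Suppose that a component of $\mathcal L$ has a left endpoint $L_1>0$. Since $0<\varphi_L\le L$ on $\mathcal L$, the limit $\varphi_{L_1}$ exists on $[0,\infty)$ and is non-negative. It has a zero because $L_1\notin\mathcal L$. This zero is simple, so it lies at $s=0$. Then $\Psi/\Phi\to+\infty$ as $L\downarrow L_1$, contrary to monotonicity. Hence $\mathcal L$ is an interval.

Let $\Phi'(L)=0$, and write $\psi=\partial_L\varphi_L$ and $\zeta=\partial_L^2\varphi_L$. By Lemma 3.5, $\psi(0)=0$, $\psi'(0)>0$, and $\psi>0$ on $(0,\infty)$. The equations for $\psi$ and $\zeta$ give

$$(\zeta'\psi-\zeta\psi')'=-p(p-1)\frac{\varphi^{p-2}\psi^3}q .$$

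Integrating over $(0,\infty)$ and using (3.3), we find $\zeta(0)\psi'(0)<0$. Thus $\Phi''<0$ at every critical point of $\Phi$. There is therefore at most one critical point, and $\Phi=X$ has at most two roots counted with multiplicity.

(ii) We perturb from the limiting gaps $\gamma^*=(1,1,1,0,\dots,0)$, for which $q=(1+s)^3$. The construction (3.2) applies to this polynomial as well. Put $\alpha=1/(n-4)\le\frac13$. The substitution $\varphi=(1+s)^\alpha u(x)$, $x=\log(1+s)$, gives the autonomous equation

$$u_{xx}-(1-2\alpha)u_x-\alpha(1-\alpha)u+u^p=0. \tag{3.8}$$

Let $u$ be the solution corresponding to $\varphi_1$. The energy

$$F=\tfrac12u_x^2-\tfrac12\alpha(1-\alpha)u^2+\frac{u^{p+1}}{p+1}$$

satisfies $F_x=(1-2\alpha)u_x^2$ and $F(+\infty)=0$. Hence $F<0$. As $F\ge0$ at any zero of $u$, the solution stays positive. It is then bounded and exists for all real $x$.

By LaSalle's invariance principle, $u$ converges as $x\to-\infty$ to the positive equilibrium $u_*=(\alpha(1-\alpha))^\alpha$. The characteristic polynomial there is $z^2-(1-2\alpha)z+(1-\alpha)$, with discriminant $4\alpha^2-3<0$. The equilibrium is a focus, so $u-u_*$ changes sign infinitely often as $x\to-\infty$.

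By translation invariance of (3.8) and uniqueness in (3.2),

$$\varphi_L(s)=(1+s)^\alpha\,u\big(\log(1+s)-\alpha^{-1}\log L\big).$$

Thus, for the gaps $\gamma^*$, we have $\mathcal L=(0,\infty)$ and $\Phi(L)=u(-\alpha^{-1}\log L)$. Choose $L_0<\dots<L_{2N_0}$ at which $\Phi-u_*$ has strictly alternating signs.

For $\gamma\in[\frac12,2]^3\times[0,1]^{n-4}$ we have $1/q\le(1+s/2)^{-3}$. The contraction (3.2) is therefore uniform in $\gamma$, and it is continuous in $\gamma$ by dominated convergence. Together with continuous dependence on bounded intervals, this shows that $\varphi_L$ converges to the solution above as $\gamma\to\gamma^*$, uniformly for $s\ge0$ and $L\in[L_0,L_{2N_0}]$.

For all distinct positive gaps sufficiently near $\gamma^*$, it follows that $[L_0,L_{2N_0}]\subset\mathcal L$ and that the alternating signs persist. So $\Phi=u_*$ has at least $2N_0$ roots of odd multiplicity. The chosen density corresponds exactly to $X=u_*$, since $\alpha(1-\alpha)=(n-5)/(n-4)^2$. By the proof of Theorem 1.1(iv), each of these roots is a switch between regularity and breakdown. This gives at least $N_0$ separate intervals of breakdown. □

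## 4. REP with non-zero background

Now $b>0$, and $S=\infty$ by Lemma 2.1. The solution breaks down if and only if $w^{-2}$ is integrable on $[0,\infty)$.

### 4.1. Multiplicity below $n/2$

**Lemma 4.1.** *If $c>0$ and $1\le J<n/2$, every solution breaks down.*

*Proof.* By Lemma 2.4, it suffices to rule out that $E\ge0$ on $[s_0,\infty)$. Suppose that this holds. Since $E$ decreases there, (2.3) gives

$$b\le2E(s_0)W^2+\kappa W^4 .$$

By (2.4), $\kappa\to\infty$. Hence $W^2\ge\delta\kappa^{-1/2}$ for large $s$, with $\delta=\sqrt{b/2}$. Then

$$E'=-\tfrac12\kappa'W^2\le-\delta(\sqrt\kappa)' ,$$

so $E\to-\infty$. This is a contradiction. □

### 4.2. The borderline case in four dimensions

**Lemma 4.2.** *If $c>0$, $n=4$, $J=2$ and $k\rho_0\le\gamma_1\gamma_2$, every solution breaks down.*

*Proof.* In this dimension (2.1) is the Ermakov–Pinney equation [10]. Let $f$ be the complex solution of

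$$f''+\frac aqf=0,\qquad f(0)=1,\quad f'(0)=-\lambda+i\sqrt b .$$

Then $\operatorname{Im}(\bar ff')=\sqrt b$, so $f$ never vanishes. Writing $f=we^{i\theta}$, we find that $w$ solves (2.1) and that $\theta'=\sqrt b/w^2$. Thus $T=\theta(\infty)/\sqrt b$. This is finite if $\operatorname{Im}f$ has finitely many zeros.

For large $s$, the hypothesis gives

$$\frac aq\le\frac1{4s^2}+O(s^{-3})\le\frac1{4s^2}\Big(1+\frac1{\log^2s}\Big).$$

The linear equation whose coefficient is the right-hand side has the positive solution $\sqrt{s\log s}$. By Sturm's comparison theorem [3, Ch. XI], $\operatorname{Im}f$ has finitely many zeros. □

**Proof of Theorem 1.2.** Lemmas 4.1 and 4.2 give breakdown in cases (i) and (ii). All other data satisfy one of the hypotheses of Lemma 2.3, and so give global solutions. □
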